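# Sharp solvability and uniqueness conditions for BSDEs driven by a marked point process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Lipschitz backward stochastic differential equations on a bounded interval, driven by an arbitrary nonexplosive marked point process. We find the necessary and sufficient condition on the size of the data for solvability. It extends the $\mathbb L^1$ theorem of Confortola, Fuhrman and Jacod to the exact range of exponents, endpoints included, and removes both of their assumptions on the point process. We also characterize the point processes for which uniqueness holds among all solutions. For the Poisson process it fails, which answers a question of these authors, and the uniqueness classes are described by a Denjoy–Carleman condition. An application to optimal control is given.

## 1. Introduction

Nonlinear backward stochastic differential equations (BSDEs) were introduced by Pardoux and Peng [17], and jumps were added by Tang and Li [20] among others. When the only noise is a marked point process with continuous compensator, weighted $\mathbb L^2$ and $\mathbb L^p$ theories, $p>1$, are due to Confortola and Fuhrman [7] and Confortola [6]. Discontinuous compensators have been treated in $\mathbb L^2$, under a bound on their jumps, by Cohen and Elliott [5], Bandini [1], Papapantoleon, Possamaï and Saplaouras [16], and Possamaï and Rodrigues [18].

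The $\mathbb L^1$ theory is due to Confortola, Fuhrman and Jacod [8]. Let $N$ be the counting process, $A$ its compensator, and $L',L$ the Lipschitz constants of the generator in $y$ and $z$. They assume that $A$ is continuous, and that after each point there is a positive probability of seeing no further point. Their main result [8, Theorem 3] gives a unique solution in a weighted space when the data are integrable against $\alpha^Ne^{\beta A}$, with $\alpha>L$ and $\beta>1+\alpha+L'$. They ask whether there are other solutions, even for a Poisson process.

We prove three main results.

- For any point process with $L'\Delta A<1$, integrability against one explicit weight is necessary and sufficient for solvability. When $A$ is continuous the weight is $L^Ne^{(1+L+L')A}$. Under the assumptions of [8], if the condition fails, some equation with data of the same size has no solution of any kind.
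- Uniqueness among all solutions holds exactly when each waiting time has an atom at the top of its support and the number of points is bounded by a countable ordinal.
- For a Poisson process there are other solutions, and we determine which growth conditions exclude them.

The first result is a point process counterpart of the Brownian results of Hu and Tang [13] and Fan and Hu [10]. Our necessity argument adapts their use of a generator involving $|z|$. We take the double weights and the truncation scheme from [8], the fixed point through martingale representation from [7], product weights from [1, 5], and the use of class (D) from [3]. The extra solutions come from the classical doubling strategy (compare Dudley [9]). For a single jump, the role of an atom at the top of the support is known from [8, 11, 12]. The third result is in the spirit of the theorems of Denjoy–Carleman [4] and Täcklind [19].

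Section 2 contains the statements and Section 3 the a priori estimates. Section 4 studies the structure of the solutions and builds the counter-examples. The main results are proved in Section 5, and Section 6 treats a control problem.

## 2. Main results

### 2.1. The setting

Fix $T\in(0,\infty)$. Let $(S_n,X_n)_{n\ge1}$ be a marked point process with marks in a Lusin space $E$. The times take values in $(0,T]\cup\{\infty\}$, increase strictly while finite, and only finitely many are finite. We set $S_0=0$.

Let $\mu$ be the associated random measure, $N_t=\mu([0,t]\times E)$, and $(\mathcal F_t)$ the completed natural filtration. The compensator of $\mu$ is $\nu(dt,dx)=dA_t\,\phi_t(dx)$, where $\phi_t$ is a predictable transition probability. We write
$$a_t=\Delta A_t\le 1,\qquad J=\{a=1\},\qquad \phi_t(\zeta)=\int_E\zeta\,d\phi_t .$$
The continuous part of $A$ is $A^c$, the norm of $L^p(\phi_t)$ is $\|\cdot\|_p$, and $\int_t^s$ means $\int_{(t,s]}$. Stopping times take values in $[0,T]\cup\{\infty\}$, with $\mathcal F_\infty=\mathcal F_T$. A localizing sequence is an increasing sequence with $\mathbb P(\tau_n\le T)\to0$.

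Assumption (A) of [8] has two parts, neither of which is a standing assumption here.

**(A₁)** $A$ is continuous.

**(A₂)** $\mathbb P(S_{n+1}>T\mid\mathcal F_{S_n})>0$ for all $n\ge0$.

Let $c_n\in[0,T]\cup\{\infty\}$ be the largest point of the support of the $\mathcal F_{S_n}$-conditional law of $S_{n+1}$. Then (A₂) says that $c_n=\infty$. Some statements use the following weaker condition.

**(A₂′)** $\mathbb P(S_{n+1}=c_n\mid\mathcal F_{S_n})>0$ for all $n\geq 0$.

### 2.2. The BSDE

Given an $\mathcal F_T$-measurable $\xi$, the equation is
$$Y_t+\int_t^T\!\!\int_EZ(s,x)\,\mu(ds,dx)=\xi+\int_t^Tf(s,Y_{s-},Z_s)\,dA_s. \tag{2.1}$$
The general equation of [8] takes this form once its generator is integrated against $\phi_s(dx)$. In the next assumption $p=1$, except where another $p\geq1$ is specified.

**Assumption (H$_p$).** The generator $f(\omega,t,y,\zeta)$ is defined for $y\in\mathbb R$ and $\zeta\in L^p(\phi_{\omega,t})$, and is predictable when predictable arguments are substituted. Moreover $\int_0^T|f(t,0,0)|^p\,dA_t<\infty$ a.s., and for constants $L>0$, $L'\ge0$,
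$$|f(t,y,\zeta)-f(t,y',\zeta')|\le L'|y-y'|+L\|\zeta-\zeta'\|_p,\qquad L'a_t<1 .$$

The last inequality is automatic under (A₁). It cannot be dropped, by the example with $L'a_t=1$ in [8, Section 4.3].

A *solution* is a pair $(Y,Z)$, with $Y$ adapted and càdlàg, $Z$ predictable and $\int_0^T\|Z_t\|_p^p\,dA_t<\infty$, which satisfies (2.1) and the normalization (2.3) below. With $g_t=f(t,Y_{t-},Z_t)$, put
$$U_t=Y_{t-}-a_tg_t,\qquad V(t,x)=U_t+Z(t,x).$$
These are the values taken by $Y_t$ without and with a point at time $t$:
$$Y_t=U_t\ \text{ if }\Delta N_t=0,\qquad Y_{S_n}=V(S_n,X_n)\ \text{ if }S_n\le T. \tag{2.2}$$
On $J$ a point occurs almost surely, so $U$ is never observed there and must be prescribed. We require
$$U=0\quad\text{on }J. \tag{2.3}$$

This is void under (A₁) or (A₂). It is also no restriction on $Y$ if $f(t,y,\zeta+c)=f(t,y,\zeta)+c$ on $J$ for all constants $c$, as for the compensated equations of [1]: one replaces $Z$ by $Z+U1_J$. In general some prescription is needed. With one deterministic point and $f=\xi=0$, every $Y_t=c1_{\{t<S_1\}}$ satisfies (2.1).

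By Lemma 9 below, $Y$ determines $Z$ up to a $\mathbb P\otimes\nu$-null set, so we also call $Y$ the solution.

### 2.3. Statement of the main results

Set $\kappa_t=(1-L'a_t)^{-1}$ and
$$\Gamma_t=L^{N_t}\,e^{(1+L+L')A^c_t}\,\prod_{s\le t}\kappa_s\prod_{s\le t,\ \Delta N_s=0}\frac{1+La_s}{1-a_s}. \tag{2.4}$$
Under (A₁), $\Gamma=L^Ne^{(1+L+L')A}$. Let $\mathcal D$ be the set of $Y$ such that $\Gamma Y$ is of class (D), that is, the variables $\Gamma_\sigma Y_\sigma$ are uniformly integrable over stopping times $\sigma\le T$.

Let $\eta\ge0$ be finite and $\mathcal F_T$-measurable, and let $h\ge0$ be predictable with $\int_0^Th\,dA<\infty$. Denote by $\mathfrak F(\eta,h)$ the family of equations satisfying (H₁) with the given $L,L'$, and with $|\xi|\le\eta$ and $|f(t,0,0)|\le h_t$.

**Theorem 1.** *Suppose that $L'a<1$, and put $\Theta=\Gamma_T\eta+\int_0^T\Gamma_{s-}\kappa_sh_s\,dA_s$. Consider the statements:*

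1. *$\mathbb E\,\Theta<\infty$.*
2. *Every equation in $\mathfrak F(\eta,h)$ has a solution in $\mathcal D$.*
3. *Every equation in $\mathfrak F(\eta,h)$ has a solution.*

*Then 1 and 2 are equivalent. Under* (A₂′), *all three are equivalent. When 1 holds, the solution in $\mathcal D$ is unique and*
$$\Gamma_t|Y_t|\le\mathbb E\Big(\Gamma_T\eta+\int_t^T\Gamma_{s-}\kappa_sh_s\,dA_s\,\Big|\,\mathcal F_t\Big), \tag{2.5}$$
*and one equation of the family has $Y_0=\mathbb E\,\Theta$.*

Condition (A₂′) cannot be omitted from the implication $3\Rightarrow1$. Take a single point, uniform on $[0,T]$, with $\eta=1$ and $h=0$. Then $\mathbb E\,\Theta=\infty$, yet every equation can be solved forward from any $Y_0$ [8, Section 4.3].

The next two corollaries sharpen parts (a) and (b) of [8, Theorem 3]. As there, $\mathcal L^1_{\alpha,\beta}$ is the set of pairs with $\mathbb E\int_0^T(|Y_t|+\|Z_t\|_1)\alpha^{N_t}e^{\beta A_t}dA_t<\infty$. For constants $\alpha>0$ and $\beta\ge0$, consider the condition
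$$\mathbb E\Big(\alpha^{N_T}e^{\beta A_T}|\xi|+\int_0^T\alpha^{N_t}e^{\beta A_t}|f(t,0,0)|\,dA_t\Big)<\infty. \tag{2.6}$$

**Corollary 2.** (a) *Assume* (A₁), (H₁) *and (2.6), with*
$$\alpha\ge L,\qquad\beta\ge1+L+L'.$$
*Then there is exactly one solution such that $\alpha^Ne^{\beta A}Y$ is of class (D). If both inequalities are strict, it is also the unique solution in $\mathcal L^1_{\alpha,\beta}$.*

(b) *If $\alpha<L$ or $\beta<1+L+L'$, there are a point process satisfying* (A) *and data satisfying* (H₁) *and (2.6) for which (2.1) has no solution.*

Put $\ell(x)=\log x/\log\log x$ for $x\ge e^e$, and $\ell(x)=e$ otherwise. Let $\Phi_c(x)=xe^{c\ell(x)}$.

**Corollary 3.** *Assume* (A₁), (H₁) *and that $A_T$ is bounded. Let $\Xi=|\xi|+\int_0^T|f(t,0,0)|\,dA_t$. There is a unique solution in $\mathcal D$ if $L\le1$ and $\mathbb E\,\Xi<\infty$, or if $L>1$ and $\mathbb E\,\Phi_c(\Xi)<\infty$ for some $c>\log L$. For a Poisson process and $L>1$, the condition with $c=\log L$ does not guarantee any solution.*

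We turn to uniqueness outside $\mathcal D$. A *countdown* is a sequence of $\mathcal F_{S_n}$-measurable variables $\gamma_n$, $n\ge0$, with values in a countable well-ordered set, such that $\gamma_{n+1}<\gamma_n$ a.s. on $\{S_{n+1}\le T\}$.

**Theorem 4.** *The following are equivalent.*

1. *Every equation satisfying* (H₁) *has at most one solution.*
2. *The equation with $f=\phi_t(\zeta)$ and $\xi=0$ has only the zero solution.*
3. *Condition* (A₂′) *holds and there is a countdown.*

The case $N_T\le M$ of [8, Theorem 2] corresponds to $\gamma_n=(M-n)^+$. But $N_T$ need not be bounded. If the marks are integers and $N_T\le X_1$, let $\gamma_0$ be the first infinite ordinal and $\gamma_n=(X_1-n)^+$ for $n\geq1$.

Let $1<q\le\infty$, with conjugate exponent $q'$, and let $(\rho_n)_{n\ge1}$ be positive and nondecreasing. Denote by $\mathcal C_q(\rho)$ the set of $Y$ such that, for some constant $c$,
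$$\big\|Y_{S_n}1_{\{S_n\le T\}}\big\|_{\mathbb L^q(\mathbb P)}\le(c\rho_n)^n\qquad\text{for all }n\ge1 .$$

**Theorem 5.** (a) *Assume* (A₁), (H₁) *and that $A_T$ is bounded. If $\sum_n\rho_n^{-q'}=\infty$, there is at most one solution in $\mathcal C_q(\rho)$.*

(b) *If $N$ is a Poisson process and $\sum_n\rho_n^{-q'}<\infty$, the equation with $f=\phi_t(\zeta)$ and $\xi=0$ has infinitely many solutions in $\mathcal C_q(\rho)$.*

Part (b) answers the question raised after Theorem 3 of [8]. For $q=\infty$, growth of order $(cn\log n)^n$ at the $n$th point ensures uniqueness, and growth of order $(cn\log^{1+\delta}n)^n$ does not.

### 2.4. A one-sided condition

Existence will follow from a more flexible theorem. Put $\chi=(1-a)^{-1}$ off $J$ and $\chi=0$ on $J$. For locally bounded predictable processes $\alpha,\beta$, let
$$\Gamma^{\alpha,\beta}_t=\exp\Big(\int_0^t\beta\,dA^c\Big)\prod_{1\le n\le N_t}\alpha_{S_n}\prod_{s\le t,\ \Delta N_s=0}(1+\beta_sa_s\chi_s).$$
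The weight (2.4) is $\Gamma^{\alpha^*,\beta^*}$, where
$$\alpha^*=\kappa L,\qquad\beta^*=1+\kappa(L+L').$$
For $\psi(y)=|y|^p$, with the convention $\psi'(0)=0$, define
$$D_t(u,g)=\frac{\psi(u+a_tg)-\psi(u)}{a_t}\ \text{ if }a_t>0,\qquad D_t(u,g)=\psi'(u)g\ \text{ if }a_t=0.$$
Call $(u,v,g)$ *admissible* at $(\omega,t)$ if $g=f(t,u+a_tg,v-u)$, and $u=0$ in case $a_t=1$. The triple $(U_t,V_t,g_t)$ of a solution is admissible.

**Theorem 6.** *Assume* (H$_p$) *for some $p\ge1$. Let $\alpha>0$, $\beta\ge0$ and $k\ge0$ be predictable, with $\alpha,1/\alpha,\beta$ locally bounded. Suppose that all admissible triples satisfy*
$$\begin{aligned}D_t(u,g)&\le(\beta_t-1)|u|^p+\alpha_t\|v\|_p^p+k_t,\\ D_t(u-u',g-g')&\le(\beta_t-1)|u-u'|^p+\alpha_t\|v-v'\|_p^p .\end{aligned} \tag{2.7}$$
*If $\Gamma^{\alpha,\beta}_T|\xi|^p+\int_0^T\Gamma^{\alpha,\beta}_{s-}k_s\,dA_s$ is integrable, there is exactly one solution with $\Gamma^{\alpha,\beta}|Y|^p$ of class (D). It satisfies*
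$$\Gamma^{\alpha,\beta}_t|Y_t|^p\le\mathbb E\Big(\Gamma^{\alpha,\beta}_T|\xi|^p+\int_t^T\Gamma^{\alpha,\beta}_{s-}k_s\,dA_s\,\Big|\,\mathcal F_t\Big). \tag{2.8}$$

**Remark 7.** The case $p=2$ covers the generators of [1, 7]. These are $f=\phi_t(\zeta)+f_1$, where $f_1$ is $L'$-Lipschitz in $y$ and $L_1$-Lipschitz for the seminorm $|\zeta|_*^2=\|\zeta\|_2^2-a\phi(\zeta)^2$. With $\zeta=v-u$ and $m=u+a\phi(\zeta)$, we have
$$m^2+a|\zeta|_*^2=(1-a)u^2+a\|v\|_2^2,\qquad |u+ag|\le\kappa\big(|m|+aL_1|\zeta|_*+a|f(t,0,0)|\big).$$
For any $\delta>0$, the Cauchy–Schwarz inequality then gives (2.7) with
$$\alpha=\kappa^2\big(1+(L_1^2+\delta)a\big),\qquad\beta=(1-a)(\alpha-1)/a,\qquad k=\alpha|f(t,0,0)|^2/\delta .$$
Where $a=0$, Young's inequality gives the same with $\beta=2L'+L_1^2+\delta$. So $L'a<1$ suffices, whereas [1] requires $2(L'a)^2\le1-\varepsilon$. Compare the condition on the jumps in [18], which is obtained in a more general filtration.

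## 3. A priori estimates

Finite predictable càdlàg increasing processes are locally bounded [15, Lemma I.3.10]. Applying this to $\sum_{s\le t}(a_s\chi_s+\kappa_s-1)$ shows that $\chi$ and $\kappa$ are locally bounded. Also, since $\int H1_{\{\Delta N=1\}}dA=\int Ha\,dN$, every predictable $H\ge0$ satisfies
$$\mathbb E\int_0^TH1_{\{\Delta N=0\}}\,dA=\mathbb E\int_0^TH(1-a)\,dA. \tag{3.1}$$

In the next two lemmas $\tau\le T$ is a stopping time, and on $[0,\tau]$
$$dY=-g\,dA+\int_EZ\,\mu(dt,dx),$$
with $g$ and $Z$ predictable. We put $U=Y_--ag$ and $V=U+Z$, so that (2.2) holds, and we assume (2.3). The lemmas therefore apply to solutions and to differences of solutions.

**Lemma 8.** *Let $\psi(y)=|y|^p$, or let $p=1$ and $\psi(y)=y$, in which case $D(u,g)=g$. Assume $\int_0^\tau(|g|^p+\|Z\|_p^p)\,dA<\infty$. For locally bounded predictable $\alpha,\beta$ of any sign,*
$$\Gamma^{\alpha,\beta}\psi(Y)-\int_0^\cdot\Gamma^{\alpha,\beta}_-\Big[(\beta-1)\psi(U)+\alpha\,\phi(\psi(V))-D(U,g)\Big]dA$$
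*is a local martingale on $[0,\tau]$.*

*Proof.* Write $G=\Gamma^{\alpha,\beta}$ and $\Lambda=G\psi(Y)$, a process of finite variation. We have $Y=Y_-=U$ and $\chi=1$ almost everywhere for $dA^c$. So the continuous part of $d\Lambda$ is $G_-[\beta\chi\psi(U)-D(U,g)]\,dA^c$. For $\psi=|\cdot|$, the chain rule used here follows by approximation with $\sqrt{y^2+\delta}$.

For the jumps, $\Lambda_{t-}=G_{t-}[\psi(U_t)+a_tD_t(U_t,g_t)]$. By (2.2), $\Lambda_t=G_{t-}(1+\beta_ta_t\chi_t)\psi(U_t)$ if $\Delta N_t=0$, and $\Lambda_t=G_{t-}\alpha_t\psi(V(t,X_n))$ if $t=S_n$. Altogether,
$$d\Lambda=G_-\big[\beta\chi\psi(U)-D(U,g)\big]dA+G_-\int_E\big[\alpha\psi(V)-(1+\beta a\chi)\psi(U)\big]\mu(dt,dx).$$
The last integrand is predictable and a.s. $\nu$-integrable, so replacing $\mu$ by $\nu$ changes $\Lambda$ by a local martingale. Finally, $\beta\chi-(1+\beta a\chi)=\beta-1$ off $J$, and $\psi(U)=0$ on $J$. ∎

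Consequently, under (2.7), for any two solutions $Y,Y'$,
$$\Gamma^{\alpha,\beta}|Y|^p+\int_0^\cdot\Gamma^{\alpha,\beta}_-k\,dA\quad\text{and}\quad\Gamma^{\alpha,\beta}|Y-Y'|^p\quad\text{are local submartingales.} \tag{3.2}$$

**Lemma 9.** *Let $\widetilde A=N+\int_0^\cdot\chi\,dA$. For every predictable $w\ge0$,*
$$\mathbb E\int_0^\tau w\,\big(|U|^p+\|V\|_p^p\big)\,dA\le\mathbb E\int_0^\tau w\,|Y|^p\,d\widetilde A .$$

*Proof.* By (2.2), $\mathbb E\int w\|V\|_p^p\,dA=\mathbb E\int w|Y|^p\,dN$. By (2.3), (3.1) and (2.2),
$$\mathbb E\int w|U|^p\,dA=\mathbb E\int w|U|^p\chi1_{\{\Delta N=0\}}\,dA\le\mathbb E\int w|Y|^p\chi\,dA.\qquad∎$$

Since $L'a<1$, the equation $g=f(t,u+a_tg,v-u)$ has a unique root $g=\widehat f(t,u,v)$. It is obtained by iteration, so it is predictable when $u,v$ are. The Lipschitz condition gives
$$|\widehat f(t,u,v)-\widehat f(t,u',v')|\le(\beta^*_t-1)|u-u'|+\alpha_t^*\|v-v'\|_p,\qquad|\widehat f(t,0,0)|\le\kappa_t|f(t,0,0)|. \tag{3.3}$$
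When $p=1$ we have $D(u,g)\le|g|$. Hence
$$\text{(H}_1\text{) implies (2.7) with }\alpha=\alpha^*,\ \beta=\beta^*,\ k=\kappa|f(\cdot,0,0)|. \tag{3.4}$$

## 4. The structure of the solutions

### 4.1. Some basic facts

We use the following standard properties of the natural filtration; see [14], [2, Appendix A2] and [15, Theorem III.4.37].

(a) If $s_n(t)=\mathbb P(S_{n+1}>t\mid\mathcal F_{S_n})$, then $dA_t=-ds_n(t)/s_n(t-)$ for $S_n<t\le S_{n+1}\wedge T$.

(b) On $\{S_n\le t<S_{n+1}\}$, any $\mathcal F_t$-measurable variable equals an $\mathcal F_{S_n}$-measurable one. For any stopping time $\tau$ there is an $\mathcal F_{S_n}$-measurable $R$ with $\tau\wedge S_{n+1}=R\wedge S_{n+1}$ on $\{\tau\ge S_n\}$.

(c) Every local martingale is $M_0+\int_0^\cdot\int_EZ\,d(\mu-\nu)$, with $Z$ predictable and $\int_0^T\|Z\|_1\,dA<\infty$. Thus the solutions for $f=\phi_t(\zeta)$ are exactly the local martingales with terminal value $\xi$.

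(d) Under (A₁), for a locally bounded predictable function $r\ge0$, the process
$$\mathcal E^r_t=\exp\Big(\int_0^t\!\!\int_E(1-r)\,d\nu\Big)\prod_{1\le n\le N_t}r(S_n,X_n)$$
is a nonnegative local martingale, hence a supermartingale.

We use (A₂′) through its immediate consequence:
$$\text{an event of }\mathcal F_{S_n}\text{ which is a.s. disjoint from }\{S_{n+1}=c_n\}\text{ is null.} \tag{4.1}$$

### 4.2. From one point to the next

**Lemma 10.** *Assume* (A₂′). *Let $\Lambda\ge0$ be a local submartingale with $\Lambda_T=0$, and let $W_n=\Lambda_{S_n}1_{\{S_n\le T\}}$. Then $W_n\le\mathbb E(W_{n+1}\mid\mathcal F_{S_n})$, where the right side may be infinite. If all $W_n$ vanish, then $\Lambda=0$.*

*Proof.* Fix $n$. Let $(\tau_j)$ localize $\Lambda$, and let $R_j$ correspond to $\tau_j$ as in (b). Put $\Omega_j=\{\tau_j\ge S_n,\ R_j\ge c_n\}\in\mathcal F_{S_n}$. This event contains $\{S_{n+1}=c_n,\ \tau_j=\infty\}$, so the $\Omega_j$ cover almost all of $\Omega$, by (4.1).

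On $\Omega_j$ we have $\tau_j\ge S_{n+1}$ a.s. Also $\Lambda_{S_{n+1}\wedge T}=W_{n+1}$. Optional stopping on each $\Omega_j$ therefore gives $\Lambda_\sigma\le\mathbb E(W_{n+1}\mid\mathcal F_\sigma)$ for every stopping time $\sigma$ between $S_n\wedge T$ and $S_{n+1}\wedge T$. Both claims follow. ∎

### 4.3. Two extremal equations

Put $\varepsilon_t=(-1)^{N_{t-}}$ and $\xi=(-1)^{N_T}\eta$. The generators
$$f^{\rm lin}=L'y-L\phi_t(\zeta)+\varepsilon_th_t,\qquad f^{\rm abs}=\varepsilon_t\big(L'|y|+L\|\zeta\|_1+h_t\big)$$
define two equations of $\mathfrak F(\eta,h)$.

**Lemma 11.** (a) *If $Y$ solves the equation with $f^{\rm lin}$, then $M=(-1)^N\Gamma Y+\int_0^\cdot\Gamma_-\kappa h\,dA$ is a local martingale, with $M_0=Y_0$ and $M_T=\Theta$.*

(b) *Under* (A₂′), *any solution for $f^{\rm abs}$ satisfies $(-1)^NY\ge0$ and is also a solution for $f^{\rm lin}$.*

*Proof.* (a) Substituting $Y_-=U+ag$ and $Z=V-U$ into $f^{\rm lin}$ gives $g=(\beta^*-1)U-\alpha^*\phi(V)+\kappa\varepsilon h$. Apply Lemma 8 with $\psi(y)=y$ and the weight $\Gamma^{-\alpha^*,\beta^*}=(-1)^N\Gamma$.

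(b) Fix $n$ and work on $\{S_n\le T\}$. By the sign of $f^{\rm abs}$, the process $(-1)^nY$ is nonincreasing on $[S_n,S_{n+1})\cap[0,T]$. Suppose that $S_{n+1}=c_n$.

- If $c_n=\infty$, then $(-1)^nY_T=\eta\ge0$.
- If $c_n\le T$, then $a_{c_n}=1$ by fact (a). So (2.3) gives $(-1)^nY_{c_n-}=(-1)^ng_{c_n}\ge0$.

In both cases $(-1)^nY\ge0$ on the whole interval.

Now fix $t\le T$. By fact (b), $Y_t$ equals an $\mathcal F_{S_n}$-measurable variable $y$ on $\{S_n\le t<S_{n+1}\}$. The event $\{S_n\le t<c_n,\ (-1)^ny<0\}$ is a.s. disjoint from $\{S_{n+1}=c_n\}$, hence null by (4.1). Since $S_{n+1}\le c_n$, we get $(-1)^{N_t}Y_t\ge0$ a.s. By right continuity this holds for all $t$ simultaneously.

It follows that $\varepsilon Y_-\ge0$. By (2.2), $\varepsilon V\le0$ almost everywhere for $\mathbb P\otimes\mu$, hence for $\mathbb P\otimes\nu$. By (2.2), (2.3) and (3.1), $\varepsilon U\ge0$ almost everywhere for $\mathbb P\otimes dA$. Thus $\varepsilon Z\le0$, and the two generators agree along $(Y,Z)$. ∎

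### 4.4. Doubling

Call a localizing sequence $(\sigma_j)_{j\ge0}$ a *chain* if $\sigma_0=0$ and
$$b_j:=\mathbb P(\sigma_{j+1}\le T\mid\mathcal F_{\sigma_j})>0\quad\text{on }\{\sigma_j\le T\}.$$

**Lemma 12.** *Given a chain, put $m_j=1_{\{\sigma_j\le T\}}/(b_0\cdots b_{j-1})$. There is a local martingale $M$ with $M_0=1$, $M_T=0$, and $M_t=\mathbb E(m_j\mid\mathcal F_t)$ for $t\le\sigma_j\wedge T$.*

*Proof.* We have $\mathbb E(m_{j+1}\mid\mathcal F_{\sigma_j})=m_j$. So the definitions of $M$ on the intervals $[0,\sigma_j\wedge T]$ are consistent and give a local martingale. On $\{\sigma_j=\infty\}$ we have $M_T=m_j=0$, and these events exhaust $\Omega$. ∎

## 5. Proof of the main results

We first solve the equation up to a time before which all coefficients are bounded.

**Lemma 13.** *Assume* (H$_p$). *Let $\tau\le T$ be a stopping time such that $N_\tau$, $A_\tau$ and $\int_0^\tau|f(t,0,0)|^pdA_t$ are bounded, and $\chi,\kappa$ are bounded on $(0,\tau]$. For each $\xi'\in\mathbb L^p(\mathcal F_\tau)$ there is a solution on $[0,\tau]$ with $Y_\tau=\xi'$ and $|Y|^p$ of class (D).*

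*Proof.* For $\lambda>0$ let $w_t=\exp(\lambda\widetilde A_{t-})$. This process is bounded on $[0,\tau]$, and $\int_{(0,s)}w\,d\widetilde A\le w_s/\lambda$. Let $\mathcal B$ be the Banach space of predictable pairs $(U,V)$ on $(0,\tau]$ with $U=0$ on $J$ and
$$\|(U,V)\|^p_{\mathcal B}=\mathbb E\int_0^\tau w\,(|U|^p+\|V\|_p^p)\,dA<\infty .$$

Given $(U,V)\in\mathcal B$, put $H=\widehat f(\cdot,U,V)-\phi(V-U)$. By (3.3), $\mathbb E\int_0^\tau|H|^pdA<\infty$. For $t\le\tau$ define
$$Y_t=\mathbb E\Big(\xi'+\int_t^\tau H\,dA\,\Big|\,\mathcal F_t\Big).$$
Since $A_\tau$ is bounded, $|Y|^p$ is dominated by a martingale.

By fact (c), $dY=-g'\,dA+\int_EZ'\,\mu(dt,dx)$ for some predictable $Z'$, where $g'=H+\phi(Z')$. Put $U'=Y_--ag'$. Adding $U'1_J$ to $Z'$ does not change $Y$, so we may assume $U'=0$ on $J$. Let $V'=U'+Z'$. By Lemma 9, the map $(U,V)\mapsto(U',V')$ is well defined from $\mathcal B$ into $\mathcal B$.

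Denote by a bar the differences corresponding to two elements of $\mathcal B$. Jensen's and Hölder's inequalities give $|\bar Y_t|^p\le c\,\mathbb E(\int_t^\tau|\bar H|^pdA\mid\mathcal F_t)$. By Lemma 9, optional projection and (3.3),
$$\|(\bar U',\bar V')\|_{\mathcal B}^p\le c\,\mathbb E\int_0^\tau\Big(\int_{(0,s)}w\,d\widetilde A\Big)|\bar H_s|^p\,dA_s\le\frac{c'}\lambda\,\|(\bar U,\bar V)\|_{\mathcal B}^p ,$$
where $c'$ does not depend on $\lambda$. For $\lambda>c'$ there is a fixed point. At this point $Z'=V-U$, $g'=\widehat f(\cdot,U,V)$ and $Y_-=U+ag'$. Hence $g'=f(\cdot,Y_-,Z')$. ∎

**Proof of Theorem 6.** Write $G=\Gamma^{\alpha,\beta}$ and $\Theta'=G_T|\xi|^p+\int_0^TG_-k\,dA$.

For two solutions in the stated class, $G|Y-Y'|^p$ is a nonnegative local submartingale of class (D), by (3.2). It vanishes at $T$, hence identically. This proves uniqueness.

For existence, choose a localizing sequence $(\tau_n)$ such that Lemma 13 applies to $\tau_n\wedge T$ and $\alpha,1/\alpha,\beta$ are bounded on $(0,\tau_n\wedge T]$. Then $G$ and $1/G$ are bounded on that interval, so $\xi1_{\{\tau_n>T\}}\in\mathbb L^p$. Let $(Y^n,Z^n)$ be the solution on $[0,\tau_n\wedge T]$ with this terminal value, extended by zero after $\tau_n$.

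Stopped at $\tau_n\wedge T$, the processes in (3.2) formed with $Y^n$ and $Y^m$, $m\ge n$, are of class (D). They are therefore submartingales. The first one shows that $Y^n$ satisfies (2.8), this being trivial for $t\ge\tau_n$. The second has terminal value
$$G_{\tau_n}|Y^m_{\tau_n}|^p1_{\{\tau_n\le T\}}\le\mathbb E\big(\Theta'1_{\{\tau_n\le T\}}\mid\mathcal F_{\tau_n}\big),$$
by (2.8) for $Y^m$. For $t\ge\tau_n$ we have $Y^m_t-Y^n_t=Y_t^m$, and (2.8) applies again. So for all $t\le T$,
$$G_t|Y^m_t-Y^n_t|^p\le\mathbb E\big(\Theta'1_{\{\tau_n\le T\}}\mid\mathcal F_t\big). \tag{5.1}$$

Now $\delta_n=\mathbb E(\Theta'1_{\{\tau_n\le T\}})\to0$. By Doob's inequality, $Y^n$ converges uniformly in probability to an adapted càdlàg process $Y$, with $Y_T=\xi$. For $j\le n\le m$, Lemma 9 and (5.1) give
$$\mathbb E\int_0^{\tau_j\wedge T}\big(|U^m-U^n|^p+\|V^m-V^n\|_p^p\big)\,dA\le K_j\delta_n$$
for some constant $K_j$. Thus $Z^n=V^n-U^n$ converges to a predictable $Z$ in $L^p(\mathbb P\otimes\nu)$, and so in $L^p(\mathbb P\otimes\mu)$, on each $(0,\tau_j\wedge T]$.

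By the Lipschitz condition, the equation and (2.3) pass to the limit on each of these intervals. So $(Y,Z)$ is a solution. It satisfies (2.8), which implies the class (D) property. ∎

**Proof of Theorem 1.** Assume 1. By (3.4), Theorem 6 gives 2, the uniqueness and (2.5). For $f^{\rm lin}$, the process $M$ of Lemma 11 is then of class (D), so $Y_0=\mathbb E\,\Theta$. Clearly 2 implies 3.

Assume 2, and take the solution in $\mathcal D$ for $f^{\rm lin}$. Then $M\ge-\Gamma|Y|$, so the negative part of $M$ is of class (D). Fatou's lemma along a localizing sequence gives $\mathbb E\,\Theta\le Y_0<\infty$.

Assume 3 and (A₂′), and take any solution for $f^{\rm abs}$. By Lemma 11, $M$ is a nonnegative local martingale, and again $\mathbb E\,\Theta\le Y_0<\infty$. ∎

**Proof of Corollary 2.** (a) Let $G=\alpha^Ne^{\beta A}$ and $h=|f(\cdot,0,0)|$. The process $Q=G/\Gamma$ is nondecreasing with $Q_0=1$. Theorem 1 with $\eta=|\xi|$ gives a unique solution in $\mathcal D$. Multiplying (2.5) by $Q_t$ shows that $GY$ is of class (D). Conversely, this property implies $Y\in\mathcal D$.

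If both inequalities are strict, then $dQ_t\ge cQ_t(dA_t+dN_t)$ for some $c>0$. By (2.5),
$$c\,\mathbb E\int_0^TG|Y|\,(dA+dN)\le\mathbb E\int_0^T\Gamma|Y|\,dQ\le\mathbb E\Big(G_T|\xi|+\int_0^TGh\,dA\Big)<\infty .$$
Since $Z=V-Y_-$ and $\alpha\,\mathbb E\int G_-\|V\|_1dA=\mathbb E\int G|Y|\,dN$, the solution lies in $\mathcal L^1_{\alpha,\beta}$. Conversely, any solution satisfies
$$d(\Gamma Y)=\Gamma_-(\beta^*Y-g)\,dA+\Gamma_-\int_E\big((L-1)Y_-+LZ\big)\mu(dt,dx).$$
If it lies in $\mathcal L^1_{\alpha,\beta}$, then $\Gamma Y$ has integrable variation, so $Y\in\mathcal D$.

(b) By the proof of Theorem 1, it suffices to take $h=0$ and find $\eta$ with $\mathbb E(\alpha^{N_T}e^{\beta A_T}\eta)<\infty=\mathbb E(\Gamma_T\eta)$.

If $\alpha<L$, take a Poisson process and
$$\eta=x_{N_T},\qquad x_n=L^{-n}/\mathbb P(N_T=n). \tag{5.2}$$
The two expectations are multiples of $\sum(\alpha/L)^n$ and $\sum1$.

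If $\beta<\beta^*=1+L+L'$, take $T=2$ and a process with at most two points. The first has intensity $1_{[0,1]}(t)$ and an independent mark $X_1$ whose law charges every positive integer. The second has intensity $X_11_{(1,2]}(t)$. Then (A) holds, and $j\le A_T\le j+1$ on $B_j=\{X_1=j,\ N_T=1\}$. Take $\eta=\sum_je^{-\beta^*j}1_{B_j}/\mathbb P(B_j)$. The two expectations are comparable to $\sum e^{(\beta-\beta^*)j}$ and $\sum1$. ∎

**Proof of Corollary 3.** Let $A_T\le K$. By Theorem 1 it is enough that $\mathbb E((L\vee1)^{N_T}\Xi)<\infty$. This settles the case $L\le1$.

Let $L>1$. Fact (d) with $r=1+n$ gives $\mathbb P(N_T\ge n)\le(e^K/n)^n$. Choose $\theta<1$ with $c\theta>\log L$. The function $\ell$ is nondecreasing and $\ell(n^{\theta n})\sim\theta n$. So for all large $n$ and all $x\ge0$,
$$L^nx\le\Phi_c(x)+L^nn^{\theta n}.$$
Since $\sum_nL^nn^{\theta n}(e^K/n)^n<\infty$, we get $\mathbb E(L^{N_T}\Xi)<\infty$.

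For the last claim use (5.2). Stirling's formula gives $\log x_n=n\log n+O(n)$, whence
$$\ell(x_n)=n-(1+o(1))\,n\log\log n/\log n .$$
Therefore $\mathbb E\,\Phi_{\log L}(\eta)=\sum_nL^{\ell(x_n)-n}<\infty$, although the equation with $f^{\rm abs}$ has no solution. ∎

**Proof of Theorem 4.** The implication $1\Rightarrow2$ is trivial.

$3\Rightarrow1$. For two solutions, Lemma 10 applies to $\Lambda=\Gamma|Y-Y'|$, by (3.2) and (3.4). Suppose that some $W_n$ is not a.s. zero. Let $\gamma$ be the least value such that $\mathbb P(W_n>0,\ \gamma_n=\gamma)>0$ for some $n$, and fix such an $n$.

On $\{\gamma_n=\gamma,\ W_{n+1}>0\}$ we have $\gamma_{n+1}<\gamma$, so this event is null by minimality. Lemma 10 then gives $W_n=0$ on $\{\gamma_n=\gamma\}$, a contradiction. Hence $\Lambda=0$.

$2\Rightarrow3$. By Lemma 12 and fact (c), there is no chain.

Suppose that (A₂′) fails. Then for some $n$ the event $B=\{\mathbb P(S_{n+1}=c_n\mid\mathcal F_{S_n})=0\}$ is not null. On $B$ we have $S_n<c_n\le T$. For $j\ge1$ put $t_j=c_n-(c_n-S_n)/j$. Let $\sigma_j=t_j$ on $B\cap\{S_{n+1}>t_j\}$, and $\sigma_j=\infty$ elsewhere. Then $\mathbb P(\sigma_j\le T)\to0$, $b_0=\mathbb P(B)$, and $b_j=s_n(t_{j+1})/s_n(t_j)>0$ on $\{\sigma_j\le T\}$. This is a chain, so (A₂′) must hold.

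To build a countdown we imitate the usual rank of a well-founded tree. For countable ordinals $\gamma$, define $B^\gamma_n\in\mathcal F_{S_n}$ by
$$B^0_n=\{S_n\le T\},\qquad B^{\gamma+1}_n=B^\gamma_n\cap\{\mathbb P(B^\gamma_{n+1}\mid\mathcal F_{S_n})>0\},$$
taking intersections at limit ordinals. The real numbers $\sum_n2^{-n}\mathbb P(B_n^\gamma)$ cannot decrease strictly at uncountably many steps. So there is a countable $\gamma^*$ such that the sets $B_n=B_n^{\gamma^*}$ satisfy $\mathbb P(B_{n+1}\mid\mathcal F_{S_n})>0$ a.s. on $B_n$, for all $n$.

If $\mathbb P(B_i)>0$ for some $i$, we obtain a chain by letting $\sigma_j=S_{i+j-1}$ on $B_i\cap\dots\cap B_{i+j-1}$ and $\sigma_j=\infty$ elsewhere. Hence all the $B_n$ are null.

Put $\gamma_n=\gamma$ on $B_n^\gamma\setminus B_n^{\gamma+1}$ for $\gamma<\gamma^*$, and $\gamma_n=0$ elsewhere. These sets cover $\{S_n\le T\}$ up to a null set. The set $B_n^\gamma\setminus B_n^{\gamma+1}$ is a.s. disjoint from $B^\gamma_{n+1}$, so on it $S_{n+1}\le T$ implies $\gamma_{n+1}<\gamma$. Thus $(\gamma_n)$ is a countdown. ∎

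**Proof of Theorem 5.** (a) Let $A_T\le K$. By fact (a), $s_n$ is continuous and $A_t-A_{S_n}=-\log s_n(t)$ on $\{S_n\le t<S_{n+1}\}$. So $s_n$ takes no value in $(0,e^{-K})$, which forces $s_n(T)\ge e^{-K}$. Thus (A₂) holds.

For two distinct solutions in $\mathcal C_q(\rho)$, apply Lemma 10 to $\Lambda=\Gamma|Y-Y'|$. There is $j\ge1$ with $\mathbb E\,W_j>0$. After scaling, $\mathbb E\,W_j=1$ and $\|W_n\|_{\mathbb L^q}\le(c\rho_n)^n$ for all $n\ge1$. Define, with $0/0=0$,
$$m_n=\mathbb E(W_j\mid\mathcal F_{S_n})\ \ (n\le j),\qquad m_{n+1}=m_n\frac{W_{n+1}}{\mathbb E(W_{n+1}\mid\mathcal F_{S_n})}\ \ (n\ge j).$$
By Lemma 10 and induction, $m_n\le W_n$ for $n\ge j$. In particular $m_n$ vanishes where the denominator does, so $(m_n)$ is a martingale with mean one. For $n\ge j$ the probability $\mathbb Q_n=m_n\mathbb P$ is carried by $\{S_n\le T\}$.

Put $\Delta_i=A_{S_i\wedge T}-A_{S_{i-1}\wedge T}$ and $\theta_i=2^{-i}+\mathbb E(m_i\Delta_i)$. Then $\mathbb E_{\mathbb Q_n}\Delta_i\le\theta_i$ for $i\le n$, and $\sum_i\theta_i\le1+K$. By fact (d) with $r=1+1/\theta_i$ on $(S_{i-1},S_i]$, the variable
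$$R_n=1_{\{S_n\le T\}}\prod_{i=1}^n(1+1/\theta_i)\,e^{-\Delta_i/\theta_i}$$
has $\mathbb E\,R_n\le1$. For $n\ge j$, Jensen's and Hölder's inequalities give
$$\prod_{i=1}^n(e\theta_i)^{-1/q'}\le\exp\Big(\frac1{q'}\mathbb E_{\mathbb Q_n}\log R_n\Big)\le\mathbb E\big(m_nR_n^{1/q'}\big)\le\|m_n\|_{\mathbb L^q}\le(c\rho_n)^n .$$
Hence $\rho_n^{-q'}\le ec^{q'}(\theta_1\cdots\theta_n)^{1/n}$. Carleman's inequality $\sum_n(\theta_1\cdots\theta_n)^{1/n}\le e\sum_n\theta_n$ yields $\sum_n\rho_n^{-q'}<\infty$, a contradiction.

(b) Let $\lambda$ be the intensity, and take $\delta_i$ proportional to $\rho_i^{-q'}$ with $\sum_i\delta_i=T$. Put
$$B_n=\{S_i-S_{i-1}\le\delta_i\text{ for }1\le i\le n\}.$$
Let $\sigma_n=S_n$ on $B_n$ and $\sigma_n=\infty$ elsewhere. This is a chain with $b_{i-1}=1-e^{-\lambda\delta_i}\ge c_0\rho_i^{-q'}$ for some $c_0>0$.

The local martingale of Lemma 12 satisfies $M_{S_n}1_{\{S_n\le T\}}=1_{B_n}/\mathbb P(B_n)$. The $\mathbb L^q$ norm of this variable is
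$$\mathbb P(B_n)^{-1/q'}\le c_0^{-n/q'}\rho_1\cdots\rho_n\le\big(c_0^{-1/q'}\rho_n\big)^n.$$
So every multiple of $M$ is a solution in $\mathcal C_q(\rho)$. ∎

## 6. Application to a control problem

We return to the problem of [8, Section 6], assuming (A₁) but not (A₂). A control is a predictable process $\pi$ with values in a measurable space $\Pi$. The data are a terminal cost $\xi$, a predictable running cost $l(t,\pi)$, and a predictable function $r(t,x,\pi)$.

We suppose that $0\le r\le C$ for a constant $C\ge1$, and that $|l|\le\bar l$ for a predictable process $\bar l$. With $G=C^Ne^A$, we assume
$$\mathbb E\Big(G_T(1+|\xi|)+\int_0^TG_t\,\bar l_t\,dA_t\Big)<\infty. \tag{6.1}$$
For a control $\pi$, let $\mathcal E^\pi$ be the process in fact (d) built from $r(t,x,\pi_t)$. Since $\mathcal E^\pi\le G\le G_T$, it is a martingale, and the cost
$$\mathcal J(\pi)=\mathbb E\Big[\mathcal E^\pi_T\Big(\xi+\int_0^Tl(t,\pi_t)\,dA_t\Big)\Big]$$
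is finite. The Hamiltonian is
$$f(t,\zeta)=\inf_{\pi\in\Pi}\big\{l(t,\pi)+\phi_t\big(r(t,\cdot,\pi)\zeta\big)\big\}.$$
As in Assumption (C) of [8], we suppose that for each predictable $Z$ some control $\pi^Z$ attains the infimum at $\zeta=Z_t$, almost everywhere for $\mathbb P\otimes dA$.

In [8], conditions of type (6.1) serve to make the cost finite. Solving the BSDE there requires additional moments with weight $\alpha^Ne^{\beta A}$, where $\alpha>C$ and $\beta>1+C$. These can be dropped.

**Theorem 14.** *Under the above assumptions, (2.1) has a unique solution with $GY$ of class (D), and $Y_0=\mathcal J(\pi^Z)=\min_\pi\mathcal J(\pi)$.*

*Proof.* The Hamiltonian satisfies (H₁) with $L=C$ and $L'=0$. For admissible triples, with bars denoting differences, $r\ge0$ gives
$$\operatorname{sign}(\bar u)\,\bar g\le\sup_{\pi\in\Pi}\phi_t\big(r(t,\cdot,\pi)(\operatorname{sign}(\bar u)\bar v-|\bar u|)\big)\le C\|\bar v\|_1 .$$
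So (2.7) holds with $p=1$, $\alpha=C$, $\beta=1$ and $k=\bar l$. Theorem 6 provides the solution.

For any control, integration by parts shows that $\mathcal E^\pi Y+\int_0^\cdot\mathcal E^\pi_tl(t,\pi_t)\,dA_t$ is the sum of a local martingale and
$$\int_0^\cdot\mathcal E_t^\pi\big[l(t,\pi_t)+\phi_t(r(t,\cdot,\pi_t)Z_t)-f(t,Z_t)\big]\,dA_t .$$
This integral is nondecreasing, and it vanishes for $\pi=\pi^Z$. The sum is of class (D), because $\mathcal E^\pi\le G$. Therefore
$$Y_0\le\mathbb E\Big(\mathcal E_T^\pi\xi+\int_0^T\mathcal E_t^\pi l(t,\pi_t)\,dA_t\Big)=\mathcal J(\pi),$$
with equality for $\pi^Z$. ∎
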